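\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ham}{ham}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist{itemsep=3pt,topsep=5pt}
\title{Nearly Optimal Bounds for Nonadaptive One-Sided\\ Testing of Binary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
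\begin{abstract}
A binary matrix has binary rank at most $d$ if its one-entries can be
partitioned into at most $d$ rectangles. We show that this property can be
tested nonadaptively and with one-sided error using $\tilde O(d^3/\eps)$
queries. We also show that $d^{3-o(1)}\log(1/\eps)/\eps$ queries are
necessary for every $\eps$ below an absolute constant. The best previous
bounds were $\tilde O(d^4/\eps^2)$ and $\Omega(d^{3/2}\log(1/\eps)/\eps)$.
A lower bound of $d^{3-o(1)}$ holds even for adaptive one-sided testers.
\end{abstract}

\section{Introduction}
Think of each row of a binary matrix as the list of items ordered by one
customer. A supplier would like to prepare a few kinds of bundles so that every
order is a disjoint union of bundles. The least possible number of kinds is the
\emph{binary rank} of the matrix.

A \emph{tester} reads a few entries of the matrix, called queries, and tries to
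tell whether its binary rank is at most $d$. We consider testers with
\emph{one-sided error}. Such a tester never rejects a matrix of binary rank at
most $d$. It rejects with probability at least $2/3$ whenever the matrix is
\emph{$\eps$-far}, meaning that at least an $\eps$ fraction of its entries must
be changed to bring the binary rank down to $d$. A tester whose queries do not
depend on earlier answers is \emph{nonadaptive}.

For rank over a field, the number of queries needed is quadratic in $d$, up to
logarithmic factors. This is the size of a nonsingular minor of order $d+1$. We
show that for one-sided testing of binary rank the correct exponent is three.

\subsection{Main results}
\begin{theorem}[Upper bound]\label{thm:upper}
For all $d\ge1$ and $0<\eps<1$, binary rank at most $d$ has a nonadaptive
one-sided tester that makes
\[
O\!\left(\frac{d^3}{\eps}\,\log^4\frac2\eps\,\log\frac{2d}{\eps}\right)
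=\tilde O\!\left(\frac{d^3}{\eps}\right)
\]
queries on matrices of any dimensions.
\end{theorem}

In the next two theorems, $o(1)$ denotes a function of $d$ alone that tends to
zero.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that the following holds for all
sufficiently large $d$, all $0<\eps\le\eps_0$, and all $n\ge d^3/\eps$.
A one-sided tester for binary rank at most $d$ on $n\times n$ matrices must
make, in the worst case,
\begin{enumerate}
\item at least $d^{3-o(1)}\log(1/\eps)/\eps$ queries if it is nonadaptive, and
\item at least $d^{3-o(1)}$ queries even if it is adaptive.
\end{enumerate}
\end{theorem}

Thus the nonadaptive one-sided query complexity is $d^3/\eps$, up to a factor
$d^{o(1)}$ and a power of $\log(1/\eps)$. The lower bound rests on the following
construction.

\begin{theorem}[Hard matrix]\label{thm:hard}
There is an absolute constant $\eps_1>0$ such that, for every sufficiently large
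$d$, there are a binary matrix $M^*$ with at most $d^3$ rows and columns and an
integer $t=d^{2-o(1)}\le d^2$ with these properties:
\begin{enumerate}
\item $M^*$ is $\eps_1$-far from binary rank at most $d$.
\item Every set of at most $t$ rows of $M^*$ forms a matrix of binary rank at
most $d/2$.
\end{enumerate}
\end{theorem}

\subsection{Previous work and our contribution}
Parnas, Ron, and Shraibman~\cite{PRS21} and Bshouty~\cite{Bshouty23} gave
one-sided testers whose complexity is exponential in $d$.
Parnas~\cite{Parnas26} found the first polynomial tester, which is adaptive and
has two-sided error. The closest work to ours is that of
Bshouty~\cite{Bshouty26}. He proved that a random square submatrix of side
$\tilde O(d^2/\eps)$ suffices for one-sided testing, and he gave a nonadaptive
one-sided lower bound. Table~\ref{tab:previous} lists the bounds.
Theorem~\ref{thm:upper} improves on Parnas's bound as well, although our model is
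more restrictive.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Source & Model & Upper bound & Lower bound\\
\midrule
\cite{PRS21} & Nonadaptive, one-sided & $O(2^{2d}/\eps^2)$ & \\
\cite{Bshouty23} & Nonadaptive, one-sided & $\tilde O(2^d/\eps^2)$ & \\
\cite{Parnas26} & Adaptive, two-sided & $O(d^3\log(d+1)/\eps^2)$ & \\
\cite{Bshouty26} & Nonadaptive, one-sided & $\tilde O(d^4/\eps^2)$ &
$\Omega(d^{3/2}\log(1/\eps)/\eps)$\\
This paper & Nonadaptive, one-sided & $\tilde O(d^3/\eps)$ &
$d^{3-o(1)}\log(1/\eps)/\eps$\\
\bottomrule
\end{tabular}
\caption{Query bounds for binary rank at most $d$.}\label{tab:previous}
\end{table}

Bshouty~\cite{Bshouty26} asked whether the exponent $3/2$ can be raised, whether
fewer rows and columns can be sampled, and whether a sparse query pattern can
replace the full submatrix. The answers to the first and third questions are
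yes. The answer to the second is no, up to lower-order factors; see
Section~\ref{sec:end}.

For rank over a field, Balcan, Li, Woodruff, and Zhang~\cite{BLWZ19} gave a
nonadaptive tester with $\tilde O(d^2/\eps)$ queries. Following Li, Wang, and
Woodruff~\cite{LWW14}, they read nested blocks of many aspect ratios, and we use
this shape too. Hrube\v s~\cite{Hrubes24} proved that large binary rank is always
approximately witnessed by a submatrix of polynomial size.
Theorem~\ref{thm:hard} limits how small a witness can be.

\subsection{The Upper Bound}
We outline the argument for constant $\eps$. The tester first reads a submatrix
of side $\tilde O(d)$. If this submatrix often has rank at most $d$ over $\F_2$,
then the input $M$ is close to a matrix $\widehat M$ of rank at most $d$ over
$\F_2$. The tester also samples $O(d^2)$ rows and columns, but it reads only a
random $\tilde O(1/d)$ fraction of their intersections.

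Suppose a matrix $H$ of binary rank at most $d$ agrees with all the answers. Then
$H-\widehat M$ has rank at most $2d$ and vanishes on almost all of a random set
of positions. We show that it must vanish on the whole sample once a small
fraction of the rows and columns is deleted. This step uses the sparse-basis
method of Golovnev, Regev, and Weinstein~\cite{GRW18}. As in Parnas's
tester~\cite{Parnas26}, the agreement between $H$ and $\widehat M$ can then be
summarized by a graph and a subspace. There are only $2^{O(d^2)}$ summaries, and
a union bound finishes the proof. For small $\eps$ we run this argument on
$O(\log(1/\eps))$ aspect ratios at once.

\subsection{The Lower Bound}
A one-sided tester must accept if its answers are consistent with some matrix of
binary rank at most $d$. We show by hashing that all rows with at most
$d/\log^4d$ queries can together be filled in using $d/2$ rectangles. On $M^*$,
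therefore, more than $t$ rows must each receive nearly $d$ queries. The factor
$\log(1/\eps)/\eps$ comes from hiding $M^*$ in rectangles of different shapes, as
Bshouty~\cite{Bshouty26} did with random bits.

Most of the work is the construction of $M^*$. There are $\Theta(d)$ sets called
tiles, each carrying a pattern. A row consists of $d^{o(1)}$ tiles that cover a
constant fraction of the columns and touch one another in very few places. Where
two tiles touch, one pattern must be trimmed to keep the rectangles disjoint. For
any $t$ rows, a constant number of trimmed versions per tile is enough on
average. Over all rows, however, the contacts are spread evenly over each tile,
and a small number of versions cannot avoid them without discarding a constant
fraction of the patterns.

\section{Background and notation}
\subsection{Factors and dictionaries}
Write $[a]=\{1,\ldots,a\}$, let $\br(M)$ be the binary rank of $M$, and let
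$\calB_d$ be the class of binary matrices with $\br(M)\le d$. We use two
descriptions of this class. First, $M\in\calB_d$ exactly when there are vectors
$a_x,b_y\in\{0,1\}^d$ with $M_{xy}=a_x\cdot b_y$ over the integers. Second, call
a family of sets of columns a \emph{dictionary} for $M$ if the support of each
row is a disjoint union of members of the family. Then $M\in\calB_d$ exactly when
$M$ has a dictionary of size at most $d$.

Repeating rows or columns, adding zero rows or columns, and passing to a
submatrix do not increase binary rank. The unqualified word \emph{rank} will
always mean rank over $\F_2$. Clearly $\rank(M)\le\br(M)$.

Given a graph $G$ on $[d]$, call a binary vector a \emph{clique vector} or an
\emph{independent vector} if its support is a clique or an independent set,
respectively.

\begin{lemma}[Parnas~{\cite[Lemma 9]{Parnas26}}]\label{lem:graph}
Let $a_x,b_y\in\{0,1\}^d$. All the products $a_x\cdot b_y$ lie in $\{0,1\}$ if and
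only if there is a graph on $[d]$ for which every $a_x$ is a clique vector and
every $b_y$ is an independent vector.
\end{lemma}
\begin{proof}
A clique and an independent set share at most one vertex. In the other direction,
join two coordinates whenever they lie in the support of a common $a_x$.
\end{proof}

\subsection{Distance and transcripts}
We write $\mu(S)$ for the density of a set $S$ in its ground set, and $\dist$ for
normalized Hamming distance. The \emph{transcript} of a run of a tester is the
partial matrix formed by the answers. A \emph{completion} is a binary matrix that
agrees with the transcript.

\begin{lemma}\label{lem:transcript}
On any input, a one-sided tester, adaptive or not, has probability zero of
rejecting with a transcript that has a completion in $\calB_d$.
\end{lemma}
\begin{proof}
There are finitely many transcripts. If the tester rejected with one of these
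with positive probability, it would do the same when given the completion as
input.
\end{proof}

\subsection{Elementary probability}
We use two standard inequalities. If $Z$ is a sum of independent zero-one
variables, the Chernoff bound gives $\Pr[Z\le(1-\delta)\E Z]\le
e^{-\delta^2\E Z/2}$ for $0<\delta<1$. If $Z$ is a sum of $u$ independent
variables, each confined to an interval of length $c$, Hoeffding's inequality
gives $\Pr[|Z-\E Z|\ge x]\le2e^{-2x^2/(uc^2)}$. Integrating the latter yields
\begin{equation}\label{eq:moments}
\E(Z-\E Z)^{2j}\le2\,j!\,(uc^2/2)^j\qquad(j\ge1).
\end{equation}
Parameters introduced in a section are local to that section.

\section{A cubic upper bound}
\subsection{Approximation by a matrix of low rank}
The first lemma turns low rank of random submatrices into a global
approximation. The second differences in its proof are the entries of the rank
profile matrix~\cite{DPS17}.

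\begin{lemma}\label{lem:approx}
Let $M\in\{0,1\}^{n\times m}$. Suppose the submatrix on $a$ rows and $b$ columns,
sampled uniformly with replacement, has rank at most $d$ with probability at
least $1/4$. Then there are maps $f:[n]\to\F_2^d$ and $g:[m]\to\F_2^d$, and sets
$X\subseteq[n]$, $Y\subseteq[m]$, $Z\subseteq[n]\times[m]$, such that
\[
\mu(X)\le\frac{36d}{a},\qquad \mu(Y)\le\frac{36d}{b},\qquad
\mu(Z)\le\frac{36d}{ab},
\]
and $M_{xy}=f(x)\cdot g(y)$ in $\F_2$ whenever $x\notin X$, $y\notin Y$, and
$(x,y)\notin Z$.
\end{lemma}
\begin{proof}
Given lists $I$ of rows and $J$ of columns, put $P=M[I,J]$. Let $X$ be the set of
rows whose addition to $I$ raises the rank of $P$, and define $Y$ in the same way
for columns. Let $Z$ consist of the pairs $(x,y)$ with $x\notin X$ and
$y\notin Y$ for which adding both raises the rank.

Suppose $\rank(P)\le d$, and factor $P=FG$ with inner dimension $\rank(P)$. For
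$x\notin X$ and $y\notin Y$, write $M[x,J]=f(x)G$ and $M[I,y]=Fg(y)$. Adjoin row
$x$ and column $y$ to $P$. Subtracting a combination of the old rows turns the
new row into $(0,\ldots,0,M_{xy}-f(x)\cdot g(y))$. Hence $M_{xy}=f(x)\cdot g(y)$
unless $(x,y)\in Z$. We pad these vectors with zeros and put $f=0$ on $X$ and
$g=0$ on $Y$. It remains to choose $I$ and $J$.

Sample $a+1$ rows and $b+1$ columns. Let $\rho(i,j)$ be the rank of the submatrix
on the first $i$ rows and first $j$ columns. Choose $i\in\{0,\ldots,a\}$ and
$j\in\{0,\ldots,b\}$ uniformly. Let $I,J$ be these two prefixes, and let $x,y$ be
the next sampled row and column. Let $\mathcal F$ be the event that deleting this
row and this column from the sample leaves rank at most $d$. Then
$\Pr[\mathcal F]\ge1/4$, and $(x,y)$ is uniform conditional on $\mathcal F,I,J$.

The event $\mathcal F$ implies $\rho(a+1,b+1)\le3d$. Fix a sample satisfying this
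inequality. For each $j$, at most $3d$ values of $i$ have
$\rho(i+1,j)>\rho(i,j)$. So $x\in X$ has probability at most $3d/a$, and
similarly $y\in Y$ has probability at most $3d/b$. The numbers
\[
\rho(i+1,j+1)-\rho(i,j+1)-\rho(i+1,j)+\rho(i,j)
\]
are nonnegative, since a row outside the span of the earlier rows stays outside
when a column is added. They sum to at most $3d$, and the number equals $1$ when
$(x,y)\in Z$. So $(x,y)\in Z$ has probability at most $3d/(ab)$. Altogether,
\[
\E\bigl[a\mu(X)+b\mu(Y)+ab\mu(Z)\bigm|\mathcal F\bigr]\le36d .
\]
Choose an outcome in $\mathcal F$ for which this sum is at most $36d$.
\end{proof}

\subsection{Low-rank matrices that vanish on a random set}
The next proof adapts the argument of Golovnev, Regev, and
Weinstein~\cite{GRW18} for the minrank of a random graph.

\begin{lemma}\label{lem:cover}
Let $t\ge2$, and let $\Gamma\subseteq[t]^2$ contain each position independently
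with probability $p>0$. With probability at least $1-t^{-2}$, the following holds
for every $E\in\F_2^{t\times t}$ that vanishes on $\Gamma$: the ones of $E$ can be
covered by at most $8\rank(E)\ln t/p$ rows and columns in total.
\end{lemma}
\begin{proof}
Put $\delta=p/(8\ln t)$, and suppose $E$ is a counterexample. By K\"onig's
theorem, it has more than $\rank(E)/\delta$ ones in distinct rows and columns.
Take the square submatrix that has these ones as its diagonal. Among its nonempty
principal submatrices, choose $F$ with the smallest ratio of rank to order. Say
$F$ has order $u$, rank $k\ge1$, and $s$ ones. Then $k/u<\delta$. By minimality,
any $j$ rows of $F$ have rank at least $jk/u$.

Sort the rows of $F$ by their numbers of ones, $s_1\le\cdots\le s_u$, and put
$s_0=0$. Choose a row basis greedily in this order. At most $k-(j-1)k/u$ basis
rows have position $j$ or later. So the number of ones in the basis is at most
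\[
\sum_{j=1}^u(s_j-s_{j-1})\,\frac ku\,(u-j+1)=\frac{ks}{u}\le\delta s .
\]
In the same way, $F$ has a column basis with at most $\delta s$ ones. In
particular, $\delta s\ge1$.

Regard $F$ as a $t\times t$ matrix, with its entries in their original positions
and zeros elsewhere. If $I,J$ index the two bases, then $F[I,J]$ is invertible
and $F=F[\,\cdot\,,J]\,F[I,J]^{-1}F[I,\,\cdot\,]$. Thus $F$ is determined by the
positions of the ones in the two bases. For given $s$, this leaves at most
$t^{4\delta s}$ possibilities. Each vanishes on $\Gamma$ with probability at most
$e^{-ps}=t^{-8\delta s}$. Summing over $1/\delta\le s\le t^2$ gives at most
$t^{-2}$.
\end{proof}

\subsection{The tester}
Let $L$ be the least positive integer with $2^L>4(L+1)/\eps$, and put $h=L+1$.
Then $h=O(\log(2/\eps))$ and $2^L=O(h/\eps)$. Set
\[
w=40hd^2,\qquad t=w2^L,\qquad p=\min\Bigl\{1,\frac{4\ln t}{d}\Bigr\},\qquad
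\kappa=\bigl\lceil10^5hd\sqrt{\ln t}\,\bigr\rceil .
\]
For each \emph{level} $l\in\{0,\ldots,L\}$, let
$\calR_l=[w2^l]\times[w2^{L-l}]$. All sampling below is uniform and independent.
\begin{enumerate}
\item For each level $l$, sample $\kappa2^l$ rows and $\kappa2^{L-l}$ columns,
and select all their intersections.
\item Sample rows $r_1,\ldots,r_t$ and columns $c_1,\ldots,c_t$. Draw $\Gamma$ as
in Lemma~\ref{lem:cover}. Select $(r_i,c_j)$ for every $(i,j)\in\Gamma$ that lies
in some $\calR_l$.
\item If Step 2 selected more than $20hpw^22^L$ positions, accept without any
queries. Otherwise query all selected positions, and accept exactly when the
transcript has a completion in $\calB_d$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The tester is nonadaptive, and it accepts every matrix in $\calB_d$. Since
$pw\le160hd\ln t$, it makes at most
\[
h\kappa^22^L+20hpw^22^L=O(h^4d^3\ln t/\eps)
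\]
queries, as required.

Fix an $\eps$-far matrix $M$. The cutoff in Step 3 occurs with probability at
most $1/20$. If at some level the submatrix of Step 1 has rank at most $d$ with
probability less than $1/4$, then the tester accepts with probability less than
$1/4+1/20<1/3$. We may therefore assume that Lemma~\ref{lem:approx} applies at
each level $l$, with $a=\kappa2^l$ and $b=\kappa2^{L-l}$. Fix the resulting
$f_l,g_l,X_l,Y_l,Z_l$. They do not depend on the tester's random choices.

\paragraph{Descriptions.}
A \emph{description} consists of a graph $G$ on $[d]$ and subspaces
$U_0,\ldots,U_L$ of $\F_2^{2d}$. There are at most $2^{5hd^2}$ descriptions.
Relative to a description, call a row $x$ \emph{$l$-good} if there is a clique
vector $a$ such that
\[
x\notin X_{l'}\quad\text{and}\quad(a,f_{l'}(x))\in U_{l'}
\qquad\text{for all }l'\ge l.
\]
Call a column $y$ \emph{$l$-good} if there is an independent vector $b$ such that
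\[
y\notin Y_{l'}\quad\text{and}\quad(b,g_{l'}(y))\in U_{l'}^\perp
\qquad\text{for all }l'\le l.
\]

We claim that each description has a level $l$ at which more than a $2^{-l}$
fraction of the rows, or more than a $2^{l-L}$ fraction of the columns, are not
$l$-good. Suppose otherwise. Give each row $x$ a vector $a_x$ witnessing its least
good level, and each column $y$ a vector $b_y$ witnessing its greatest good level.
Use the zero vector if there is no good level. By Lemma~\ref{lem:graph}, the
matrix $H'_{xy}=a_x\cdot b_y$ is in $\calB_d$.

If $x$ has least good level $l$ and $y$ is $l$-good, then
$a_x\cdot b_y=f_l(x)\cdot g_l(y)$ in $\F_2$. Since $H'$ and $M$ are both binary,
$H'_{xy}=M_{xy}$ unless $(x,y)\in Z_l$. At most a $2^{1-l}$ fraction of the rows
have least good level $l$. Hence
\[
\dist(M,H')\le2^{-L}+\sum_{l=0}^L\bigl(2^{1-l}2^{l-L}+\mu(Z_l)\bigr)
\le4h2^{-L}<\eps,
\]
a contradiction. This proves the claim.

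\paragraph{Three likely events.}
Each of the following events fails with probability at most $1/20$.
\begin{enumerate}[label=(\alph*)]
\item Every description has a level $l$ at which more than $w/4$ of the first
$w2^l$ sampled rows, or more than $w/4$ of the first $w2^{L-l}$ sampled columns,
are not $l$-good.

Indeed, by the claim one of these counts has mean greater than $w$. The Chernoff
and union bounds give failure probability at most $2^{5hd^2}e^{-w/4}<1/20$.

\item There are at most $w/8$ \emph{exceptions} in total. An exception at level
$l$ is an index $i\le w2^l$ with $r_i\in X_l$, an index $j\le w2^{L-l}$ with
$c_j\in Y_l$, or a pair $(i,j)\in\Gamma\cap\calR_l$ with $(r_i,c_j)\in Z_l$.

Their expected number is at most $h(72dw/\kappa+36dpw^2/\kappa^2)\le w/160$, so
Markov's inequality applies.

\item The conclusion of Lemma~\ref{lem:cover} holds for $\Gamma$.
\end{enumerate}

\paragraph{No completion exists.}
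Assume (a), (b), and (c). Suppose that some $H\in\calB_d$ agrees with $M$ at all
selected positions. Take a binary factorization of $H$ and a graph $G$ as in
Lemma~\ref{lem:graph}. Let $a_i$ and $b_j$ be the vectors of $r_i$ and $c_j$.

Delete every exceptional index, and delete the row index of every exceptional
pair. For each level $l$, define a matrix over $\F_2$ by
\[
E^l_{ij}=(a_i,f_l(r_i))\cdot(b_j,g_l(c_j))
\]
on the surviving positions of $\calR_l$, and by zero elsewhere. It has rank at
most $2d$ and vanishes on $\Gamma$. If $p=1$, it is zero. Otherwise, by (c), its
ones are covered by $16d\ln t/p=4d^2$ rows and columns. Delete these too, for
every level. In all, we have deleted at most $w/8+4hd^2\le w/4$ indices.

Let $U_l$ be the span of the vectors $(a_i,f_l(r_i))$ over the surviving
$i\le w2^l$. Then $(b_j,g_l(c_j))\in U_l^\perp$ for every surviving
$j\le w2^{L-l}$. Consider the description $(G,U_0,\ldots,U_L)$. Because the row
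ranges grow with the level, $a_i$ witnesses that $r_i$ is $l$-good for every
surviving $i\le w2^l$. Because the column ranges shrink, $b_j$ witnesses that
$c_j$ is $l$-good for every surviving $j\le w2^{L-l}$. This contradicts (a).

The tester therefore accepts with probability at most $4/20<1/3$.
\end{proof}

\section{Completions of sparsely queried rows}
We now turn to the lower bound. The following lemma shows that rows with few
queries are of little use to a one-sided tester, whatever the answers are. Its
proof uses two-level hashing in the manner of~\cite{FKS84}.

\begin{lemma}\label{lem:completion}
Let $s,u\ge1$ be integers. Suppose every row of a partial binary matrix has at
most $s$ specified entries, and at most $u$ rows have more than one. Then the
matrix has a completion of binary rank at most $1+s(\log_2(us)+3)^3$.
\end{lemma}
\begin{proof}
Make each row with at most one specified entry constant. These rows need only one
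dictionary member, the set of all columns.

Put $\lambda=\lceil\log_2(us)\rceil+2$. Assign the columns independently at random
to $s$ buckets. For each bucket, choose $\lambda$ independent random assignments
of its columns to $\lambda^2$ cells. Fix a remaining row and a bucket. The bucket
contains at least $\lambda$ specified entries of the row with probability at most
$1/\lambda!\le2^{1-\lambda}$. If it contains fewer, each assignment places them in
distinct cells with probability at least $1/2$. Since $3us2^{-\lambda}<1$, there
is an outcome in which every remaining row has such a separating assignment in
every bucket.

Add all $s\lambda^3$ cells to the dictionary. To complete a row, choose a
separating assignment in each bucket, and take those of its cells that contain a
specified one. These cells are disjoint and contain no specified zero.
\end{proof}

\section{The hard matrix}\label{sec:hard}
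In this section we prove Theorem~\ref{thm:hard}. Fix $k=10^6$. Constants in
$O(\cdot)$ may depend on $k$. For a large integer $\ell$, to be chosen in terms of
$d$, put
\[
r=\ell^{18},\quad \nu=\ell^{20},\quad b=20\ell,\quad Q=8^\ell,\quad
B=\ell r\nu2^\ell,\quad K=2^rQ .
\]
Let $\Lambda=\{0,\ldots,2^\ell-1\}^\nu$ and $J=|\Lambda|=2^{\ell^{21}}$.
Asymptotic notation refers to $\ell\to\infty$. Note that $K$ and $k^r$ are both
$J^{o(1)}$.

\subsection{Tiles that barely touch}
We need families of sets that have constant total density and very small
intersections, and whose points of contact cannot be predicted from any one set.
We combine two devices from the theory of induced matchings. A quadratic equation,
as in the constructions of Behrend~\cite{Behrend46} and Ruzsa and
Szemer\'edi~\cite{RS78}, gives two thin sets that meet in few points. Slabs
defined by a code, in the spirit of Fischer et al.~\cite{FLNRRS02} (see
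also~\cite{AMS12}), let us pack many such pairs together.

Write $\ham$ for Hamming distance. Fix words $\gamma_c\in\{0,1\}^b$, for
$c\in\Z_Q$, at pairwise distance at least $b/4$. They can be chosen greedily,
since a ball of radius $b/4$ has at most $2^{0.82b}$ words. Let
$I=\{0,\ldots,b/4-1\}\subseteq\Z_{3b}$.

A \emph{point} is a tuple $(e,\omega,y,v,\theta,\iota)$, where $e$ is an edge of
the cube $\{0,1\}^r$ and
\[
\omega\in\Lambda,\quad y\in\Z_Q,\quad v\in\{0,1\}^b,\quad
\theta\in\Z_{3b},\quad\iota\in[R].
\]
The last coordinate only makes $R$ copies of each point. If $e$ has direction
$j\in[r]$, the \emph{slot} of the point is $(j,\omega)$.

A \emph{tile} is a tuple $T=(\xi,u,c,F_1,\ldots,F_r)$. Here $\xi\in\{0,1\}^r$,
$u\in\{0,\ldots,B-1\}^\nu$, $c\in\Z_Q$, and each $F_j:\{0,1\}^b\to\Z_{3b}$ is an
affine function with coefficients in $\Z_{3b}$. The tile contains a point if $e$
is incident with $\xi$ and, with $j$ the direction of $e$,
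\begin{equation}\label{eq:tile}
y\equiv c+2u\cdot\omega+(1-\xi_j)\|\omega\|^2\pmod Q
\qquad\text{and}\qquad \theta-F_j(v)\in I .
\end{equation}
We say that $T$ is \emph{at} $\xi$, and we call it \emph{even} or \emph{odd}
according to the parity of $\sum_j\xi_j$.

Let $D=RD_0$ be the number of points and $N_0$ the number of tiles. Then
\[
D_0=r2^{r-1}JQ2^b\cdot3b=J^{1+o(1)},\qquad
N_0=2^rB^\nu Q(3b)^{(b+1)r}=J^{1+o(1)} .
\]
A tile at $\xi$ contains a $1/(12Q)$ fraction of the points on the edges at $\xi$,
with equally many in each slot. Thus it has $s=\beta D$ points, where
$\beta=1/(6K)$. Likewise, each point lies in a $\beta$ fraction of the even tiles
and a $\beta$ fraction of the odd tiles.

To draw a random \emph{configuration}, choose $u,F_1,\ldots,F_r$ uniformly. For
each $j\in[r]$, also choose $\omega_j\in\Lambda$, $v_j\in\{0,1\}^b$,
$\theta_j\in I$, and $\iota_j\in[R]$ uniformly. All choices are independent. The
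configuration consists of the $K$ tiles
\[
T(\xi,c)=\Bigl(\xi,\ \bigl(u+\textstyle\sum_j\xi_j\omega_j\bigr)\bmod B,\
c-\sum_j\xi_j\|\omega_j\|^2,\
\bigl(F_j+(-1)^{\xi_j}\ham(\cdot,v_j\oplus\gamma_c)\bigr)_{j\in[r]}\Bigr),
\]
where $\xi\in\{0,1\}^r$ and $c\in\Z_Q$. These are tiles because the distance to a
fixed word is an affine function.

The \emph{$j$th partner} of $T(\xi,c)$ is $T(\xi',c)$, where $\xi'$ is the
neighbor of $\xi$ in direction $j$. The \emph{$j$th contact} of $T(\xi,c)$ is its
unique point with
\[
e=\{\xi,\xi'\},\quad\omega=\omega_j,\quad v=v_j\oplus\gamma_c,\quad
\theta=F_j(v)+\theta_j,\quad\iota=\iota_j .
\]
The configuration is \emph{proper} if all coordinates of $u$ are less than
$B-r2^\ell$. In that case the reduction modulo $B$ has no effect. A configuration
is improper with probability at most $\nu r2^\ell/B=1/\ell$.

\begin{lemma}\label{lem:tiles}
\leavevmode
\begin{enumerate}
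\item In any configuration, each point lies in at most two tiles.
\item In a proper configuration, two distinct tiles meet only if they are
partners. If they are $j$th partners, they have the same $j$th contact, and all
their common points have slot $(j,\omega_j)$.
\item Each tile $T$ occurs with probability $K/N_0$. Given that $T$ occurs, the
$r$ pairs consisting of its $j$th contact and its $j$th partner are independent.
The $j$th contact is uniform among the points of $T$ in direction $j$, and no tile
is the $j$th partner with probability greater than $1/J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two tiles of a configuration at the same vertex prescribe different values of $y$
in~\eqref{eq:tile}. An edge has two endpoints, so part 1 follows.

For part 2, suppose $T(\xi,c)$ and $T(\xi',c')$ are distinct and share a point.
Then $\xi,\xi'$ are neighbors, say with $\xi_j=0$ and $\xi'_j=1$. By the second
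condition in~\eqref{eq:tile}, the sum
\[
\ham(v,v_j\oplus\gamma_c)+\ham(v,v_j\oplus\gamma_{c'})
\]
is congruent modulo $3b$ to an integer of absolute value less than $b/4$. The sum
lies in $[0,2b]$, so it is less than $b/4$. By the triangle inequality, $c=c'$.
The values of $y$ prescribed by the two tiles now differ by
\[
\|\omega\|^2-2\omega_j\cdot\omega+\|\omega_j\|^2=\|\omega-\omega_j\|^2
\le\nu4^\ell<Q .
\]
They agree modulo $Q$ exactly when $\omega=\omega_j$. This also shows that the two
contacts coincide.

For part 3, fix all the $\omega_j,v_j,\theta_j,\iota_j$. Exactly one choice of
$c,u,F_1,\ldots,F_r$ gives $T(\xi,c)=T$, and this $c$ depends only on $T$ and the
$\omega_j$. So $T$ occurs with probability $K/N_0$, regardless of the fixed
values. Given that it occurs, the tuples
$(\omega_j,v_j\oplus\gamma_c,\theta_j,\iota_j)$ are therefore independent and
uniform. The $j$th tuple parametrizes the points of $T$ in direction $j$, and
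together with $T$ it determines the $j$th partner. Different values of $\omega_j$
give different partners.
\end{proof}

\subsection{From tiles to rows}
Given a large $d$, let $\ell$ be the largest integer with
$100k^2\ell^8(N_0+D_0)\le d$. Increasing $\ell$ by one replaces $J$ by
$J^{1+o(1)}$, so $d=J^{1+o(1)}$. Put
\[
R=\Bigl\lfloor\frac{d}{10kD_0}\Bigr\rfloor,\qquad
A=\Bigl\lfloor\frac{D}{4kN_0}\Bigr\rfloor,\qquad N=4kAN_0 .
\]
These choices give
\begin{equation}\label{eq:sizes}
A\ge\ell^8,\qquad N\le D,\qquad 10kD\le d\le40kN .
\end{equation}

A \emph{label} is a tuple $(a,i,\sigma,\sigma')\in[A]\times[k]\times\{\pm1\}^2$,
and $i$ is its \emph{index}. There are $N$ labeled tiles. An \emph{outcome} $x$ is
a random configuration with an independent uniform label on each of its tiles.
We write $\tau\in x$ when the labeled tile $\tau$ occurs in $x$. This has
probability $\alpha=K/N$. Note that $\alpha\beta=1/(6N)$.

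The columns of our matrix are the pairs $(g,z)$, where $g$ is a point and
$z\in[k]^3$. A \emph{plane} is a set of columns obtained by fixing $g$ and one of
$z_1,z_2$. There are $2kD$ planes.

For every tile $T$, every $a\in[A]$, and every point $g$, whether or not it is in
$T$, fix \emph{sign tables} $\bar f,\bar f':[k]\to\{\pm1\}$ and
$\bar f'':[k]^2\to\{\pm1\}$. We choose them in Lemma~\ref{lem:signs}. For a labeled
tile $\tau=(T,a,i,\sigma,\sigma')$ and a point $g$, write $f=\sigma\bar f$,
$f'=\sigma'\bar f'$, and $f''=\sigma\bar f''$. The \emph{pattern} of $\tau$ at $g$
is
\[
P_{\tau,g}=
\begin{cases}
\{z:f(z_1)=1\text{ or }f'(z_2)=1\}&\text{if $\tau$ is even},\\
\{z:z_1=i\text{ and }f''(z_2,z_3)=1\}&\text{if $\tau$ is odd}.
\end{cases}
\]
For even $\tau$ and $i'\in[k]$, define the \emph{trimmed pattern}
\[
P^{i'}_{\tau,g}=\{z:f(z_1)=-f(i')\text{ and }f'(z_2)=f(i')\}\subseteq P_{\tau,g}.
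\]
It has no element with $z_1=i'$, so it is disjoint from every odd pattern of index
$i'$. The part trimmed away is $\{z:f(z_1)=1\}$ or $\{z:f'(z_2)=1\}$. In either
case it is a disjoint union of planes.

We now define a row $M_x$ for each outcome $x$. If the configuration is improper,
the row is zero. Otherwise, the set of $z$ with $M_x(g,z)=1$ is
\begin{itemize}
\item empty, if $g$ lies in no tile of $x$;
\item $P_{\tau,g}$, if $g$ lies in just one tile $\tau\in x$;
\item $P^{i'}_{\tau,g}\cup P_{\tau',g}$, if $g$ lies in an even tile $\tau\in x$
and an odd tile $\tau'\in x$ of index $i'$.
\end{itemize}
The matrix $M^*$ will consist of $n_0=\ell d^2$ independent rows of this form.

\subsection{Distance from every small dictionary}
For real functions on the columns, let $\ip{\cdot}{\cdot}$ denote the average of
their product. We detect the pattern of a labeled tile $\tau$ by a test function
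$\phi_\tau$. It is zero when $g\notin\tau$, and for $g\in\tau$ it is
\[
\phi_\tau(g,z)=
\begin{cases}
-\tfrac12f(z_1)f'(z_2)&\text{if $\tau$ is even},\\
k\,\one[z_1=i]\,f''(z_2,z_3)&\text{if $\tau$ is odd}.
\end{cases}
\]
Reversing $\sigma$ negates $\phi_\tau$. The next lemma says that a set of columns
can correlate strongly with only a few test functions, and that small sets
correlate poorly overall.

\begin{lemma}\label{lem:signs}
The sign tables can be chosen so that every set $C$ of columns satisfies
\[
\sum_\tau\ip{\phi_\tau}{\one_C}^2\le
\begin{cases}
\ell^2\beta\mu(C)&\text{always},\\
3k^{-2}\beta\mu(C)&\text{if }\mu(C)\le\beta/\ell^2 .
\end{cases}
\]
\end{lemma}
\begin{proof}
Choose all table entries independently and uniformly. Put
$Z_\tau=\sum_{(g,z)\in C}\phi_\tau(g,z)$. If $\tau$ is even, the products
$f(z_1)f'(z_2)$ for distinct $(g,z_1,z_2)$ are uncorrelated, and each occurs at
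most $k$ times in this sum. So $\E Z_\tau^2$ is at most $k/4$ times the number of
columns of $C$ with $g\in\tau$. If $\tau$ is odd, $\E Z_\tau^2$ is $k^2$ times the
number of such columns with $z_1=i$. Each point lies in $\beta N/2$ labeled tiles
of each parity, and all indices are equally frequent among them. Hence
\begin{equation}\label{eq:mean}
\sum_\tau\E Z_\tau^2\le k\beta N|C| .
\end{equation}

Fix a vertex $\xi$. There are $Y=12Qsk^3$ columns whose edge is incident with
$\xi$. Suppose first that $C$ is a nonempty set of these columns, and put
$u=\min\{|C|,s\}$. Group the terms of $Z_\tau$ by the point $g$, and discard the
groups that are identically zero. This writes $Z_\tau$ as a sum of $u_\tau\le u$
independent centered terms, each of absolute value at most $k^3$ and variance at
least $1/4$. With $\lambda=1/(64k^{12}u)$, inequality~\eqref{eq:moments} gives
\[
\E e^{\lambda Z_\tau^2}
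\le1+\lambda\E Z_\tau^2+2\sum_{j\ge2}(2k^6u_\tau\lambda)^j
\le1+\lambda\E Z_\tau^2+\frac{\lambda u_\tau}4
\le e^{2\lambda\E Z_\tau^2}.
\]
Fix also $(i,\sigma,\sigma')$. The variables $Z_\tau$ for the labeled tiles at
$\xi$ with these values are independent. By Markov's inequality, their squares
satisfy
\begin{equation}\label{eq:local}
\sum Z_\tau^2\le2\sum\E Z_\tau^2+256k^{12}u|C|\ln(eY/|C|)
\end{equation}
except with probability $(eY/|C|)^{-4|C|}$. There are at most $(eY/c)^c$ sets of
size $c$, and $(eY/c)^c\ge Y$ for $1\le c\le Y$. The total failure probability
over all $\xi,i,\sigma,\sigma',C$ is thus at most $4k2^rY^{-2}<1$. Fix tables for
which~\eqref{eq:local} always holds.

Now let $C$ be any nonempty set of columns. For each $\xi$,
apply~\eqref{eq:local} to the part of $C$ on the edges at $\xi$. The sizes of these
parts sum to $2|C|$. Add the inequalities, use~\eqref{eq:mean} and $N\le D$, and
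divide by $(k^3D)^2$. We obtain
\[
\sum_\tau\ip{\phi_\tau}{\one_C}^2\le\beta\mu(C)\left(\frac2{k^2}
+O(1)\max_{0<\zeta\le|C|/s}\min\{1,\zeta\}\ln\frac{12eQk^3}{\zeta}\right).
\]
The maximum is always $O(\ell)$. If $\mu(C)\le\beta/\ell^2$, then
$|C|/s\le k^3/\ell^2$, and the maximum is $O(1/\ell)$.
\end{proof}

We fix these tables from now on.

\begin{lemma}\label{lem:far}
Let $\calC$ be a family of at most $d$ nonempty sets of columns. For each outcome
$x$, let $\calC_x$ be any subfamily of pairwise disjoint sets, and let
$H_x=\sum_{C\in\calC_x}\one_C$. Then $\E\dist(M_x,H_x)\ge1/(400k)$.
\end{lemma}
\begin{proof}
We compare the correlations of $M_x$ and $H_x$ with
$\psi_x=\sum_{\tau\in x}\phi_\tau$. By Lemma~\ref{lem:tiles}, $|\psi_x|\le2k$.

\paragraph{Step 1: the true row.}
Fix a proper configuration. Consider a point in just one tile, and average
$\psi_xM_x$ there over $z$ and the label. The result is $1/8$ for an even tile and
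$1/2$ for an odd tile. The tiles of each parity have total density
$K\beta/2=1/12$, and each tile shares at most a $1/J$ fraction of its points with
the others. Therefore
\begin{equation}\label{eq:true}
\E\ip{\psi_x}{M_x}\ge\frac1{12}\Bigl(\frac18+\frac12\Bigr)-o(1)=\frac5{96}-o(1).
\end{equation}

Call $C\in\calC$ \emph{small} if $\mu(C)\le\beta/\ell^2$, and \emph{large}
otherwise. Say that $C$ is \emph{attached} to $\tau$ if $C$ is large and
$|\ip{\phi_\tau}{\one_C}|>\mu(C)/\ell^2$. By Lemma~\ref{lem:signs}, each set is
attached to at most $\ell^8$ labeled tiles. We split
\[
\ip{\psi_x}{H_x}=\sum_{C\in\calC_x}\sum_{\tau\in x}\ip{\phi_\tau}{\one_C}
\]
into unattached and attached pairs.

\paragraph{Step 2: unattached pairs.}
For $C\in\calC$, let $X_C$ be the sum of $\ip{\phi_\tau}{\one_C}$ over the
$\tau\in x$ to which $C$ is not attached. Given the configuration, $X_C$ is a sum
of independent terms, one for each tile. The terms are symmetric, because
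reversing $\sigma$ preserves attachment. Thus
$\E X_C^2\le\alpha\sum_\tau\ip{\phi_\tau}{\one_C}^2$. Also,
$\sum_{C\in\calC_x}\mu(C)\le1$ by disjointness.

For small $C$ we get $\E X_C^2\le\mu(C)/(2k^2N)$. By Cauchy--Schwarz
and~\eqref{eq:sizes},
\begin{equation}\label{eq:small}
\E\sum_{\text{small }C\in\calC_x}|X_C|
\le\Bigl(\sum_{\text{small }C\in\calC}\frac{\E X_C^2}{\mu(C)}\Bigr)^{1/2}
\le\sqrt{\frac{20}k}<\frac1{200}.
\end{equation}

Let $C$ be large, and let $W$ be the variance of $X_C$ given the configuration.
Each label has probability at most $1/A$, so
$W\le\ell^2\beta\mu(C)/A\le\mu(C)^2/\ell^4$. Each term of $X_C$ has square at most
$\mu(C)^2/\ell^4$. The conditional fourth moment of $X_C$ is therefore at most
$W\mu(C)^2/\ell^4+3W^2\le4W\mu(C)^2/\ell^4$. Since
$\E W\le\ell^2\mu(C)/(6N)$, we get $\E X_C^4\le\mu(C)^3/(\ell^2N)$. By H\"older's
inequality,
\begin{equation}\label{eq:large}
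\E\sum_{\text{large }C\in\calC_x}|X_C|
\le\Bigl(\sum_{\text{large }C\in\calC}\frac{\E X_C^4}{\mu(C)^3}\Bigr)^{1/4}
\le\Bigl(\frac{40k}{\ell^2}\Bigr)^{1/4}=o(1).
\end{equation}

\paragraph{Step 3: estimating attached pairs at the contacts.}
Let $\tau\in x$ and $j\in[r]$. Let $g$ be the $j$th contact of $\tau$, and let
$\tau^\circ$ be whichever of $\tau$ and its $j$th partner is odd. Define
\[
S_{\tau,j}=\{g\}\times P_{\tau^\circ,g},\qquad
Y_{\tau,C}=\frac1r\sum_{j=1}^r\frac{|C\cap S_{\tau,j}|}{k^2}.
\]
Condition on $\tau\in x$. By Lemma~\ref{lem:tiles} and the independence of the
labels, $Y_{\tau,C}$ is an average of $r$ independent variables in $[0,1]$. Its
variance is at most $1/r$. Denote its mean by $m_{\tau,C}$.

If $\tau$ is even, the random label of the partner puts each $z$ in
$P_{\tau^\circ,g}$ with probability $1/(2k)$. Since the contacts are uniform,
\[
m_{\tau,C}=
\begin{cases}
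|\{(g,z)\in C:g\in\tau\}|/(2k^3s)&\text{if $\tau$ is even},\\
|\{(g,z)\in C:g\in\tau,\ z\in P_{\tau,g}\}|/(k^2s)&\text{if $\tau$ is odd}.
\end{cases}
\]
In both cases the definition of $\phi_\tau$ gives
\[
\ip{\phi_\tau}{\one_C}\le\beta m_{\tau,C}
\le\beta Y_{\tau,C}+\beta|Y_{\tau,C}-m_{\tau,C}| .
\]
Sum the last term over all attached pairs with $\tau\in x$, whether or not
$C\in\calC_x$. The expectation of this sum is at most
$d\ell^8\alpha\beta/\sqrt r=O(1/\ell)$. So the expected contribution of the attached
pairs is at most
\begin{equation}\label{eq:contacts}
o(1)+\frac{\beta}{rk^2}\,\E\sum_{\tau\in x}\sum_{j=1}^r|C_\tau\cap S_{\tau,j}|,
\end{equation}
where $C_\tau$ is the union of the members of $\calC_x$ attached to $\tau$.

\paragraph{Step 4: using disjointness.}
Improper configurations contribute at most $\beta K/\ell=o(1)$
to~\eqref{eq:contacts}. In a proper configuration, $j$th partners $\tau,\tau'$ have
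$S_{\tau,j}=S_{\tau',j}$. Unless some set is attached to both, $C_\tau$ and
$C_{\tau'}$ are disjoint, and then
\[
|C_\tau\cap S_{\tau,j}|+|C_{\tau'}\cap S_{\tau',j}|\le|S_{\tau,j}| .
\]
At most $d\ell^{16}$ ordered pairs of labeled tiles have a common attached set. By
Lemma~\ref{lem:tiles}, each occurs as a pair of partners with probability at most
$\alpha/J$. These pairs contribute $O(d\ell^{16}\alpha\beta/J)=o(1)$.

A configuration has $Kr/2$ pairs of partners, and $|S_{\tau,j}|$ has mean $k^2/2$
over the labels. Hence~\eqref{eq:contacts} is at most $\beta K/4+o(1)=4/96+o(1)$.
Together with~\eqref{eq:true}, \eqref{eq:small}, and~\eqref{eq:large}, this gives
\[
2k\,\E\dist(M_x,H_x)\ge\E\ip{\psi_x}{M_x-H_x}
\ge\frac1{96}-\frac1{200}-o(1)\ge\frac1{200}.\qedhere
\]
\end{proof}

\subsection{Small sets of rows have small dictionaries}
Let $\tau$ be an even labeled tile. A map $\pi:[r]\times\Lambda\to[k]$ defines a
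\emph{version} of $\tau$, namely the set of columns
\[
\bigl\{(g,z):g\in\tau,\ z\in P^{\pi(\operatorname{slot}(g))}_{\tau,g}\bigr\}.
\]
The version \emph{serves} an outcome containing $\tau$ if, for every $j$, the value
$\pi(j,\omega_j)$ is the index of the $j$th partner of $\tau$.

Suppose $x$ is proper. Take a serving version of each even tile of $x$, and take
the full pattern $\{(g,z):g\in\tau',\ z\in P_{\tau',g}\}$ of each odd tile
$\tau'\in x$. By Lemma~\ref{lem:tiles}, these sets are disjoint, and they
reproduce $M_x$ at the points that lie in two tiles. At the other points, what
remains of $M_x$ is a disjoint union of planes. So it suffices to find few versions
that serve all the given rows. We do this with a coloring lemma.

\begin{lemma}\label{lem:color}
Consider a bipartite graph whose sides are called rows and slots, and in which
each edge has a demand in $[k]$. Suppose every subgraph with $v\ge1$ vertices has
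fewer than $6v/5$ edges. Then one can give each row $x$ a color $\chi(x)\in[2k]$,
and each slot $q$ a two-to-one map $\pi_q:[2k]\to[k]$, so that $\pi_q(\chi(x))$
equals the demand of every edge $xq$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. A vertex of degree at most one can be
removed and assigned last. Suppose instead that a row $x$ and a slot $q$ are
adjacent and both have degree two. Remove them and apply induction. The other slot
of $x$ permits two colors for $x$. Choose one that differs from the color of the
other row of $q$. Now $\pi_q$ is prescribed at two distinct colors, and any such
prescription extends to a two-to-one map.

If neither case occurs, the reciprocals of the degrees of the endpoints of each
edge sum to at most $1/2+1/3$. Summing over the edges shows that the graph has at
least $6v/5$ edges, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
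Draw $n_0=\ell d^2$ independent outcomes, and let $M^*$ have the corresponding
rows. It has $k^3D\le k^2d$ columns. Both dimensions are at most $d^3$.

\paragraph{Distance.}
Put $\eps_1=1/(800k)$. Fix a family $\calC$ of at most $d$ sets of columns. By
Lemma~\ref{lem:far}, the distance from a random row to the nearest disjoint union
of members of $\calC$ has mean at least $2\eps_1$. By Hoeffding's inequality, its
average over the rows of $M^*$ is below $\eps_1$ with probability at most
$2e^{-2\eps_1^2\ell d^2}$. There are at most $2^{k^2d^2}$ families to consider. So
$M^*$ is $\eps_1$-far from $\calB_d$ with probability $1-o(1)$.

\paragraph{Local sparsity.}
Set
\[
V=\lceil k^r\ln(2n_0)\rceil,\qquad \Delta=\max\{r,\ n_0\alpha/J\},\qquad
v_0=\frac{J}{3(360\Delta V)^5}.
\]
Then $V$ and $\Delta$ are $J^{o(1)}$, and $v_0=J^{1-o(1)}$.

For an even labeled tile $\tau$, form a bipartite graph $G_\tau$ between the rows
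whose outcomes contain $\tau$ and the $rJ$ slots. Join each row to its $r$ slots
$(j,\omega_j)$. The demand of this edge is the index of the $j$th partner of
$\tau$. Call $\tau$ \emph{bad} if $G_\tau$ has a subgraph with $1\le v\le v_0$
vertices and at least $6v/5$ edges.

Given $\tau\in x$, the $\omega_j$ are independent and uniform. So a specified
subgraph with $a$ rows and $f$ edges is present with probability at most
$\alpha^aJ^{-f}$. For $v\le v_0$ and $f=\lceil6v/5\rceil$, the expected number of
subgraphs with $v$ vertices and $f$ edges is therefore at most
\[
\sum_{a=0}^v\frac{(n_0\alpha)^a(rJ)^{v-a}}{a!\,(v-a)!}\binom{v^2}{f}J^{-f}
\le\frac{(2\Delta J)^v}{v!}\Bigl(\frac{3v}J\Bigr)^{6v/5}
\le\Bigl(18\Delta\Bigl(\frac{3v}J\Bigr)^{1/5}\Bigr)^v\le(20V)^{-v}.
\]
Thus $\tau$ is bad with probability at most $1/(10V)$. With probability at least
$9/10$, at most $N/V$ labeled tiles are bad. Fix $M^*$ with this property and with
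the distance property above.

\paragraph{The dictionary.}
Put
\[
t=\Bigl\lfloor\frac{Nv_0}{(r+1)KV}\Bigr\rfloor=d^{2-o(1)} .
\]
Since $N,v_0\le d$, we have $t\le d^2$. Consider any set of at most $t$ rows. Call
an even labeled tile \emph{heavy} if it is bad or occurs in more than $v_0/(r+1)$
of these rows. Each row has $K$ tiles, so at most $2N/V$ labeled tiles are heavy.

For a heavy tile, $V$ versions suffice. Indeed, a random version serves a given row
with probability $k^{-r}$, and $n_0(1-k^{-r})^V<1$.

For any other even tile $\tau$, the chosen rows containing $\tau$ and their slots
span at most $v_0$ vertices of $G_\tau$. Lemma~\ref{lem:color} applies to this
subgraph. For each color $\chi$, take the version $q\mapsto\pi_q(\chi)$, extended
arbitrarily to the other slots. It serves all rows of color $\chi$. So $2k$
versions suffice.

These versions, the full patterns of the odd labeled tiles, and the planes form a
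dictionary for the chosen rows. By~\eqref{eq:sizes}, its size is at most
\[
2N+2kN+N+2kD\le5kD\le d/2.\qedhere
\]
\end{proof}

\section{A nearly cubic lower bound}\label{sec:lower}
\subsection{The hard matrix in a hidden rectangle}
Take $M^*$, $t$, and $\eps_1$ from Theorem~\ref{thm:hard}. Put
\[
\eps_0=\eps_1/32,\qquad \rho=16\eps/\eps_1\le1/2,\qquad
s=\lfloor d/\log_2^4d\rfloor .
\]
Let $\alpha,\beta\in[\rho,1]$ satisfy $\alpha\beta=\rho$. We define a distribution
$\mathcal D_{\alpha,\beta}$ on $n\times n$ matrices. Declare each row \emph{active}
with probability $\alpha$ and each column active with probability $\beta$, all
independently. Fill the active submatrix by repeating $M^*$ periodically in both
directions. All other entries are zero.

\begin{lemma}\label{lem:hidden}
Let $d$ be sufficiently large and $n\ge d^3/\eps$.
\begin{enumerate}
\item A matrix from $\mathcal D_{\alpha,\beta}$ is $\eps$-far from $\calB_d$ with
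probability at least $0.9$.
\item Given a transcript of such a matrix, let $h_u$ be the number of active rows
with more than $u$ queries in active columns. If $h_u\le ts/u$ for both $u=1$ and
$u=s$, then the transcript has a completion in $\calB_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chernoff bound, with probability at least $1-2e^{-\rho n/8}\ge0.9$ there are
at least $\alpha n/2$ active rows and $\beta n/2$ active columns. Both numbers
exceed $d^3$. Complete periods therefore occupy at least half of the active rows
and half of the active columns. They form disjoint copies of $M^*$ with total area
at least $\rho n^2/16$. An $\eps_1$ fraction of each copy must be changed, which
makes at least $\eps n^2$ changes.

For part 2, at most $t$ active rows have more than $s$ queries in active columns.
Give these rows their true values. By Theorem~\ref{thm:hard}, they have a
dictionary of size at most $d/2$. Apply Lemma~\ref{lem:completion} to the rest of
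the active submatrix. Since $ts\le d^3$, this adds $O(s\log^3d)$ sets, which is at
most $d/2$ for large $d$. Put zeros everywhere else.
\end{proof}

\subsection{Summing over aspect ratios}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A transcript with at most $ts$ entries satisfies both conditions in
Lemma~\ref{lem:hidden}. By Lemma~\ref{lem:transcript}, a one-sided tester with at
most $ts$ queries accepts even the $\eps$-far matrices in the support of
$\mathcal D_{\alpha,\beta}$. Since $ts=d^{3-o(1)}$, this proves the adaptive bound.

For the nonadaptive bound we follow the summation argument of~\cite{Bshouty26}. Fix
a set of at most $q$ queried positions, with $q_i$ of them in row $i$. The number
$Z_i$ of these that lie in active columns is binomial with parameters $q_i$ and
$\beta$. For an integer $u\ge1$,
\[
\Pr[Z_i>u]\le\frac{\E[Z_i(Z_i-1)]}{u(u+1)}\le\Bigl(\frac{\beta q_i}u\Bigr)^2 .
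\]
Row $i$ is active independently of $Z_i$, so
\[
\E h_u\le\alpha\sum_i\min\Bigl\{1,\Bigl(\frac{\beta q_i}u\Bigr)^2\Bigr\}
=\frac\rho u\sum_{i:q_i>0}q_i
\min\Bigl\{\frac u{\beta q_i},\frac{\beta q_i}u\Bigr\}.
\]
Let $\beta$ run through the powers of two in $[\rho,1]$, with $\alpha=\rho/\beta$.
For each $i$, the last minimum runs through at most two geometric sequences with
ratio $1/2$ and largest term at most one. Its sum is at most $4$. Hence
$\sum_\beta\E h_u\le4\rho q/u$.

Rejection requires $h_u>ts/u$ for $u=1$ or $u=s$. Apply Markov's inequality, and
then average over the tester's choice of queries. The rejection probabilities under
our distributions sum to at most $8\rho q/(ts)$. On the other hand, each is at
least $0.9\cdot2/3=3/5$, and there are at least $\log_2(1/\rho)$ distributions.
Thus
\[
q\ge\frac{3\,ts}{40\rho}\log_2\frac1\rho
=\Omega\!\left(\frac{ts}\eps\log\frac1\eps\right).\qedhere
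\]
\end{proof}

\section{Comparison and remaining questions}\label{sec:end}
Table~\ref{tab:results} collects our bounds. For every sufficiently small constant
$\eps$, the one-sided query complexity is $d^{3\pm o(1)}$, with or without
adaptivity.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
One-sided tester & Upper bound & Lower bound\\
\midrule
Nonadaptive & $\tilde O(d^3/\eps)$ & $d^{3-o(1)}\log(1/\eps)/\eps$\\
Adaptive & $\tilde O(d^3/\eps)$ & $d^{3-o(1)}$\\
Reads a full random submatrix & $\tilde O(d^4/\eps^2)$ \cite{Bshouty26} &
$d^{4-o(1)}/\eps^2$\\
\bottomrule
\end{tabular}
\caption{One-sided testing of binary rank at most $d$, for $\eps\le\eps_0$.}
\label{tab:results}
\end{table}

The last lower bound follows from Section~\ref{sec:lower}. Suppose a one-sided
tester reads a uniformly random $a\times b$ submatrix. Under
$\mathcal D_{\rho,1}$, it can reject only if it samples more than $t$ active rows.
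By Markov's inequality, $a\ge3t/(5\rho)$. The transposed distribution gives the
same bound on $b$. So the sample size in~\cite{Bshouty26} is essentially optimal,
and a sparse query pattern is needed to do better.

Three questions remain. First, our nonadaptive bounds still differ by a factor
$d^{o(1)}\log^4(1/\eps)$. Can the factor $d^{o(1)}$ be made polylogarithmic?
Second, does adaptivity help when $\eps$ is small? Third, can two-sided error reduce
the exponent of $d$ below three? Our lower bound measures the size of a certificate
for rejection, and a two-sided tester need not find one.

\end{document}
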